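# A short proof of the conifold/Ablowitz–Ladik correspondence in genus at most one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brini proved that, up to genus one, the full descendent Gromov–Witten potential of the resolved conifold with anti-diagonal torus action is the logarithm of a tau function of the Ablowitz–Ladik hierarchy. We give a short proof in which every computation is written out. It rests on one observation: applied to the Gromov–Witten potential, the Hirota substitution for the lattice variables is a canonical transformation. It is then enough to match a single Hamiltonian.

## 1. Introduction

Brini conjectured that the descendent potential of the resolved conifold with anti-diagonal action is the logarithm of a tau function of the Ablowitz–Ladik (AL) hierarchy. His main theorem [4, Theorem 1.3] proves this in genus $g\le1$.

**Previous proofs.** The proof in [4] has four parts.

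1. The genus zero densities are computed as hypergeometric functions and normalised using the Coates–Givental theorem.
2. Following Dubrovin [8], the $\epsilon^2$ terms of the AL Hamiltonians are found by solving an overdetermined system of differential equations for nine functions.
3. A quasi-Miura transformation is shown to produce these terms. The computation is described as "very lengthy". Its main expression "would occupy alone a few pages" and is not printed.
4. Tau-symmetric variables are chosen by an ansatz, and the genus one recursion is checked.

Brini, Carlet, Romano and Rossi [5] verified the genus $\le1$ statement for rational reductions of 2D-Toda, of which AL is the simplest. They use a mirror theorem and a Miura equivalence of second order expansions. These are the two direct proofs known to me.

There are also results in all genera. Takasaki [15] treats a melting crystal model of the conifold, and Alim and Saha [3] treat the primary potential; neither covers all descendents. The Hamiltonian structures and an extension of the AL hierarchy are studied in [12, 13]. Xiong, Yu and Zhou [16] proved an all-genus relation between the conifold and $\mathbb P^1$ conjectured in [14], using semisimple reconstruction and Eynard–Orantin recursion.

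**What is new.** We prove Brini's theorem for all descendent flows without parts 1–3 and without the ansatz in part 4. No mirror theorem, Lax operator, classification theorem or machine computation is used. The geometric inputs are the primary invariants, the string equation and the topological recursion relations, all of which [4] also uses.

The proof gives two things not contained in [4]: a Hirota-type formula for the lattice variables in terms of the descendent partition function, and explicit polynomial tau-symmetric densities for the AL Hamiltonians. Nothing is claimed for $g\ge2$.

**Borrowed ideas.** The functional $K$ below is Brini's. Generators of the form $\int r_x\log r_x\,dx$ in Riemann invariants, and the perturbations they produce, were studied by Dubrovin [8] and Yang [17]. Substitution (7) is modelled on the Toeplitz lattice [2], and difference equations in the Kähler parameter are used at the primary level in [3]. The use of the recursion relations in Section 4 goes back to Dijkgraaf and Witten [6]; see also [7]. Everything needed from these ideas is proved below.

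## 2. Statement

### The Gromov–Witten potential

Let $X=\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$, with $\mathbb C^*$ acting on the fibres with weights $(\lambda,-\lambda)$. Let $\phi_1=1$, and let $\phi_2=p$ be the hyperplane class. For $\mu=(\alpha,k)$, let $t^\mu$ be the variable coupled to $\tau_k(\phi_\alpha)$. Write
$$\partial_\mu=\partial/\partial t^\mu,\qquad \mu\pm1=(\alpha,k\pm1),\qquad x=t^{1,0},\qquad y=t^{2,0}.$$
Let $F_g$ be the genus $g$ descendent potential, with Novikov variable $q$. (In [4], $q$ is absorbed into $e^y$.)

Each correlator is a constant times $\lambda^{\sum(k_j+\alpha_j-2)}$, so we may set $\lambda=-i$. The substitution $t^{\alpha,k}\mapsto(i\lambda)^{k+\alpha-2}t^{\alpha,k}$ restores the general case. The pairing is then $(1,p)=1$, $(1,1)=(p,p)=0$.

Write $G^\circ(x,y)$ for the restriction of a series $G$ to the small phase space, where $t^{\alpha,k}=0$ for $k>0$. We use three standard facts.

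*Primary invariants.* The degree zero terms and the multiple cover contributions $1/d^3$ and $1/(12d)$ (see [9]) give
$$F_0^\circ=\tfrac12x^2y+\mathrm{Li}_3(qe^y),\qquad F_1^\circ=-\tfrac1{24}y-\tfrac1{12}\log(1-qe^y).\tag{1}$$

*String equation.*
$$\partial_xF_0=xy+\sum_\mu t^{\mu+1}\partial_\mu F_0.\tag{2}$$

*Topological recursion relations* [6, 10, 11]. With $T_\mu=\partial_{\mu+1}-(\partial_\mu\partial_yF_0)\,\partial_x-(\partial_\mu\partial_xF_0)\,\partial_y$,
$$T_\mu(\partial_\nu\partial_\rho F_0)=0,\qquad T_\mu F_1=\tfrac1{12}\partial_\mu\partial_x\partial_yF_0.\tag{3}$$

The densities of the principal hierarchy are
$$h_\mu(v,w)=(\partial_\mu F_0)^\circ(v,w),\qquad h_{1,-1}=w,\qquad h_{2,-1}=v.$$
They are the coefficients of the $J$-function, as in [4]. By (1) and (2), $\partial_vh_\mu=h_{\mu-1}$.

### The Ablowitz–Ladik hierarchy

The AL lattice [1] is
$$i\dot a_n=-\tfrac12(1-a_nb_n)(a_{n-1}+a_{n+1})+a_n,\qquad i\dot b_n=\tfrac12(1-a_nb_n)(b_{n-1}+b_{n+1})-b_n.$$
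We use its long-wave form from [8, 4], with the grid centred. Put
$$S=\frac{\sinh(\epsilon\partial_x/2)}{\epsilon\partial_x/2}=1+\frac{\epsilon^2}{24}\partial_x^2+\cdots,$$
and introduce fields $v,w$ and $u=Sw$ by
$$1-a_nb_n=qe^{u(\epsilon n)},\qquad \frac1{2i}\log\frac{a_nb_{n-1}}{b_na_{n-1}}=v(\epsilon n-\epsilon/2).\tag{4}$$

A functional $H$ defines a derivation $\partial_H$, commuting with $\partial_x$, and a Poisson bracket:
$$\partial_Hv=\partial_x\frac{\delta H}{\delta w},\qquad \partial_Hw=\partial_x\frac{\delta H}{\delta v},\qquad \{G,H\}=\partial_HG.$$
After time is rescaled by $\epsilon$, the lattice flow is generated by
$$H_{\rm AL}=-\int\sqrt{\big(1-qe^{u(x+\epsilon/2)}\big)\big(1-qe^{u(x-\epsilon/2)}\big)}\;\cos v\;dx.\tag{5}$$

**From now on we work modulo $\epsilon^4$**, which is the restriction to $g\le1$. An *AL Hamiltonian with leading density* $f(v,w)$ is a functional $\int(f+\epsilon^2f_2)\,dx$ that commutes with $H_{\rm AL}$, where $f_2$ is a differential polynomial of degree two. Here degree counts $x$-derivatives. As in [4, §§3.1–3.2], the AL hierarchy consists of the flows of the AL Hamiltonians with leading densities $h_\mu$.

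**Theorem.** *Let $F=F_0+\epsilon^2F_1$. The following hold modulo $\epsilon^4$.*

**(a)** *For each $\mu$ there is exactly one AL Hamiltonian $H_\mu$ with leading density $h_\mu$. These Hamiltonians commute pairwise.*

**(b)** *The pair*
$$V=\Big(1+\frac{\epsilon^2}{24}\partial_x^2-\frac{\epsilon^2}{6}\partial_y^2\Big)\partial_x\partial_yF,\qquad W=\Big(1+\frac{\epsilon^2}{24}\partial_x^2\Big)\partial_x^2F\tag{6}$$
*solves the AL hierarchy: for every $\mu$, it evolves in $t^\mu$ by the flow of $H_\mu$.*

**(c)** *The $H_\mu$, for $k\ge-1$, have differential polynomial densities $\hat h_\mu$ that are tau-symmetric:*
$$\partial_{H_\nu}\hat h_{\mu-1}=\partial_{H_\mu}\hat h_{\nu-1}.$$
*On the solution (6), $\hat h_{\mu-1}=\partial_x\partial_\mu F$.*

*Thus $\tau=\exp(\epsilon^{-2}F_0+F_1)$ is a tau function of the AL hierarchy up to genus one, in the sense of [4, Definition 2.1].*

Formula (6) is what one obtains from (4) by Taylor expanding the Hirota substitution
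$$1-a_nb_n=q\,\frac{\tau(x+\epsilon)\,\tau(x-\epsilon)}{\tau(x)^2},\qquad \frac{a_n}{b_n}=\frac{\tau(y+i\epsilon)}{\tau(y-i\epsilon)},\qquad x=\epsilon n.\tag{7}$$

**Conventions.** Functions of $(v,w)$, and series in $t$, are formal power series over the field $\mathbb C((\sqrt q))$. Two densities define the same functional if their variational derivatives agree. For differential polynomials this means that they differ by a total derivative and a constant. We use the Jacobi identity for the constant bracket above, also in the form $[\partial_G,\partial_H]=\partial_{\{H,G\}}$. It holds equally for densities involving the logarithms introduced below.

## 3. The hierarchy

This section uses no Gromov–Witten theory. Put
$$E=qe^w=\sin^2\theta,\qquad c=\tan\theta,\qquad L=-\log(1-E).$$
With a prime denoting $\partial_w$,
$$2\theta'=c,\qquad L'=c^2=\frac{E}{1-E},\qquad L''=2cc'=c^2(1+c^2).$$

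Call $f(v,w)$ *admissible* if $f_{ww}=c^2f_{vv}$. Write $\bar f=\int f\,dx$ and $\partial_f=\partial_{\bar f}$, so that $\partial_fv=(f_w)_x$ and $\partial_fw=(f_v)_x$. The flow of the admissible function $h_{2,0}=\frac12v^2+\mathrm{Li}_2(E)$ is denoted by a subscript $y$:
$$v_y=L_x,\qquad w_y=v_x.$$

Introduce the Riemann invariants $r^\pm=v\pm2\theta$, so that $r^\pm_x=v_x\pm cw_x$. Put
$$\ell^\pm=\log r^\pm_x,\qquad \ell=\ell^++\ell^-=\log(v_x^2-c^2w_x^2),\qquad \Phi=\tfrac1{24}(\ell+2L-w).$$
Section 4 will show that $\Phi$ is the genus one potential, and that the $\epsilon^2$ terms of $W$ and $V$ are the $x$-derivatives of
$$P=\Phi_x+\tfrac1{24}w_x=\tfrac1{24}(\ell+2L)_x,\qquad Q=\Phi_y+\tfrac1{24}v_x-\tfrac16L_y=\tfrac1{24}(\ell-2L)_y.\tag{8}$$

**Lemma 1.** *We have $P=\delta K/\delta v$ and $Q=\delta K/\delta w$, where*
$$K=-\tfrac1{24}\int\big(r^+_x\ell^++r^-_x\ell^-+2Lv_x\big)\,dx.$$
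*For every admissible $f$,*
$$\partial_f\Phi=f_{vw}\Phi_x+f_{vv}\Phi_y+\tfrac1{12}(f_{vw})_x,\tag{9}$$
*and $Df:=P\,(f_w)_x+Q\,(f_v)_x$ is the differential polynomial*
$$Df=\tfrac1{12}\Big[f_{vw}v_{xx}+f_{vv}\big(c\,(cw_x)_x+c^4w_x^2-c^2v_x^2\big)\Big].\tag{10}$$

*Proof.* Let $A^\pm=f_{vw}\pm cf_{vv}$. Admissibility gives
$$\partial_fr^\pm=(f_w)_x\pm c\,(f_v)_x=A^\pm r^\pm_x,\qquad\text{hence}\qquad \partial_f\ell^\pm=A^\pm_x+A^\pm\ell^\pm_x.\tag{11}$$
For the $y$-flow, $A^\pm=\pm c$, so
$$\ell_y=c\,(\ell^+_x-\ell^-_x).\tag{12}$$

Since $\delta r^\pm=\delta v\pm c\,\delta w$, integration by parts gives
$$24\,\delta K=\int\Big[\sum_\pm\ell^\pm_x(\delta v\pm c\,\delta w)+2L_x\,\delta v-2c^2v_x\,\delta w\Big]dx.$$
By (12) and $L_y=c^2v_x$, this proves the first claim.

Summing (11) over the two signs and using (12) gives
$$\partial_f\ell=f_{vw}\ell_x+f_{vv}\ell_y+2(f_{vw})_x.$$
Together with $\partial_fw=f_{vw}w_x+f_{vv}w_y$, this proves (9).

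Finally, (11) and (12) give
$$\ell_x(f_w)_x+\ell_y(f_v)_x=\sum_\pm\ell^\pm_x\,A^\pm r^\pm_x=\sum_\pm A^\pm r^\pm_{xx}=2f_{vw}v_{xx}+2cf_{vv}(cw_x)_x,$$
so the denominators cancel. Also
$$L_x(f_w)_x-L_y(f_v)_x=c^2f_{vv}(c^2w_x^2-v_x^2).$$
Adding these with coefficients $\frac1{24}$ and $\frac1{12}$ proves (10). ∎

Let $\sigma=1+\epsilon^2\partial_K$. By Lemma 1, $\sigma$ is the invertible substitution
$$v\mapsto v+\epsilon^2Q_x,\qquad w\mapsto w+\epsilon^2P_x.$$
For admissible $f$, define
$$H_f=\bar f+\epsilon^2\{K,\bar f\}=\int(f+\epsilon^2Df)\,dx.$$

**Lemma 2.** *For admissible $f,g$ we have $\{\bar f,\bar g\}=0$, $\{H_f,H_g\}=0$, and $\partial_f\,\sigma=\sigma\,\partial_{H_f}$.*

*Proof.* The bracket $\{\bar f,\bar g\}$ is the integral of the one-form $f_v\,dg_w+f_w\,dg_v$. Its differential is $(f_{vv}g_{ww}-f_{ww}g_{vv})\,dv\wedge dw=0$, so the bracket vanishes. The other two claims follow from the Jacobi identity:
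$$\{H_f,H_g\}=\{\bar f,\bar g\}+\epsilon^2\{K,\{\bar f,\bar g\}\},\qquad [\partial_f,\partial_K]=\partial_{\{K,\bar f\}}.\qquad∎$$

The next lemma is the only comparison with the lattice that we need.

**Lemma 3.** *The function $h=(E-1)\cos v$ is admissible, and $H_h=H_{\rm AL}$.*

*Proof.* We have $h_{ww}=c^2h_{vv}=E\cos v$ and $h_{vw}=-E\sin v$. So (10) reads
$$12\,Dh=E\,(\cos v)_{xx}+E\cos v\,\Big(w_{xx}+\tfrac12(1+3c^2)w_x^2\Big).$$
Two integrations by parts replace the first term by $E(w_{xx}+w_x^2)\cos v$. Therefore
$$H_h=\int\big(h+\epsilon^2NE\cos v\big)\,dx,\qquad N=\tfrac16w_{xx}+\tfrac18(1+c^2)w_x^2.$$

On the lattice side, $u(x\pm\epsilon/2)=w\pm\frac\epsilon2w_x+\frac{\epsilon^2}6w_{xx}+O(\epsilon^3)$. The mean of $L$ at these two arguments is even in $\epsilon$ and equals
$$L+\epsilon^2\big(\tfrac16L'w_{xx}+\tfrac18L''w_x^2\big)=L+\epsilon^2c^2N.$$
So the density in (5) is $-e^{-L}(1-\epsilon^2c^2N)\cos v=h+\epsilon^2NE\cos v$. ∎

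**Lemma 4.** *For admissible $f$, $H_f$ is the unique AL Hamiltonian with leading density $f$.*

*Proof.* It is an AL Hamiltonian by Lemmas 2 and 3. Any other differs from it by $\epsilon^2I$ with $\partial_hI=0$.

Write $r=r^+$ and $s=r^-$, and use them as coordinates, so that $v=(r+s)/2$. By (11), $\partial_hr=Ar_x$ and $\partial_hs=Bs_x$, where
$$A=\tfrac12(\sin r-\sin v),\qquad B=\tfrac12(\sin s-\sin v).$$
None of $A-B$, $A_r$, $B_s$ vanishes identically. Integrating by parts, we may write
$$I=\int(\alpha r_x^2+\beta r_xs_x+\gamma s_x^2)\,dx,\qquad \partial_hI=\int\big((A-B)\beta\,r_{xx}s_x+C\big)\,dx,$$
where $C$ is a cubic form in $r_x,s_x$.

The last integrand is a total derivative. It has no third derivatives, so its primitive is a quadratic form in $r_x,s_x$. It has no terms $r_xr_{xx}$, $r_xs_{xx}$ or $s_xs_{xx}$, so that form is zero. Hence $\beta=0$ and $C=0$.

With $\beta=0$, the coefficient of $r_x^3$ in $C$ is $\alpha_rA+2\alpha A_r-(\alpha A)_r=\alpha A_r$. Likewise that of $s_x^3$ is $\gamma B_s$. So $\alpha=\gamma=0$. ∎

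It remains to choose densities. For admissible $f$, put
$$\hat f=f+\epsilon^2\big(Df+(Rf)_x\big),\qquad Rf=\tfrac1{12}(f_w)_x-\tfrac1{24}(f_ww_x+f_vv_x)+\tfrac16c^2f_vv_x.$$
This is a differential polynomial and a density of $H_f$. If $g$ is admissible, so is $g_v$, because $c$ does not depend on $v$.

**Lemma 5.** *For admissible $g$,*
$$\sigma\,\widehat{g_v}=g_v+\epsilon^2\,\partial_x\partial_g\Phi.\tag{13}$$
*For admissible $f,g$, we have $\partial_{H_f}\widehat{g_v}=\partial_{H_g}\widehat{f_v}$.*

*Proof.* Put $m=g_v$. The $\epsilon^2$ coefficient of $\sigma\hat m$ is
$$m_wP_x+m_vQ_x+Dm+(Rm)_x=\partial_x\big(m_wP+m_vQ+Rm\big).$$
By (8), the expression in parentheses is $m_w\Phi_x+m_v\Phi_y+\frac1{12}(m_w)_x$. By (9), this is $\partial_g\Phi$, which proves (13).

Lemma 2 now gives
$$\sigma\,\partial_{H_f}\widehat{g_v}=\partial_fg_v+\epsilon^2\partial_x\partial_f\partial_g\Phi.$$
The right side is symmetric in $f$ and $g$, because $[\partial_f,\partial_g]=0$ and
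$$\partial_fg_v=(f_{vv}g_{vw}+f_{vw}g_{vv})\,v_x+(f_{vw}g_{vw}+c^2f_{vv}g_{vv})\,w_x.\qquad∎$$

## 4. Proof of the theorem

We use the following observation in both genera.

> $(*)$ If $G^\circ=0$ and $T_\mu G=0$ for all $\mu$, then $G=0$.

Indeed, suppose $G\neq0$, and let $n\ge1$ be its order of vanishing in the variables $t^{\alpha,k}$ with $k>0$. Some $\partial_{\mu+1}G$ has order $n-1$. But $T_\mu G=0$ expresses it as a combination of $G_x$ and $G_y$, which have order at least $n$.

From now on, evaluate the expressions of Section 3 at
$$v=\partial_x\partial_yF_0,\qquad w=\partial_x^2F_0.$$
By (1), $v^\circ=x$ and $w^\circ=y$. In particular $(r^\pm_x)^\circ=1$, so the logarithms are well-defined power series.

**Genus zero.** Let $G$ be any second derivative of $F_0$. By (3), each $T_\mu$ kills $G$, $v$ and $w$. So $(*)$ gives $G=G^\circ(v,w)$. In particular,
$$\partial_\mu\partial_xF_0=\partial_vh_\mu,\qquad \partial_\mu\partial_yF_0=\partial_wh_\mu,\qquad \partial_y^2F_0=L(\partial_x^2F_0).\tag{14}$$

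Apply $\partial_\mu$ to the third identity and restrict to the small phase space. This gives $\partial_w^2h_\mu=c^2\,\partial_v^2h_\mu$, so $h_\mu$ is admissible. Lemmas 2 and 4 now prove **(a)**, with $H_\mu=H_{h_\mu}$.

Applying $\partial_x$ to the first two identities gives $\partial_\mu w=(\partial_vh_\mu)_x$ and $\partial_\mu v=(\partial_wh_\mu)_x$. Thus $\partial_\mu$ acts as $\partial_{h_\mu}$ on functions of $v,w$ and their $x$-derivatives. In particular, our two uses of the subscript $y$ agree.

**Genus one.** Let $g=h_{\mu+1}$, so that $g_v=h_\mu$. By (14), $T_\mu$ acts as $\partial_g-g_{vw}\partial_x-g_{vv}\partial_y$. So (9) and (3) give
$$T_\mu\Phi=\tfrac1{12}(g_{vw})_x=\tfrac1{12}\partial_\mu\partial_x\partial_yF_0=T_\mu F_1.$$
Since $\ell^\circ=0$, formula (1) gives $\Phi^\circ=F_1^\circ$. By $(*)$,
$$F_1=\Phi=\tfrac1{24}\log(v_x^2-c^2w_x^2)-\tfrac1{12}\log(1-qe^w)-\tfrac1{24}w.\tag{15}$$

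**Conclusion.** Insert (15) in (6), and use $v_{yy}=L_{xy}$ and (8). We obtain
$$V=v+\epsilon^2Q_x=\sigma v,\qquad W=w+\epsilon^2P_x=\sigma w.$$
So the value of any differential polynomial $G$ on $(V,W)$ is $\sigma G$. By Lemma 2,
$$\partial_\mu V=\sigma(\partial_{H_\mu}v),\qquad \partial_\mu W=\sigma(\partial_{H_\mu}w),$$
which is **(b)**.

Since $h_{\mu-1}=\partial_vh_\mu$, Lemma 5 shows that the densities $\hat h_\mu$ are tau-symmetric. By (13), (14) and (15),
$$\sigma\hat h_{\mu-1}=\partial_vh_\mu+\epsilon^2\partial_x\partial_\mu\Phi=\partial_x\partial_\mu(F_0+\epsilon^2F_1).$$
This proves **(c)** and the theorem. ∎

## 5. Remarks

These remarks are not needed for the proof.

**Comparison with Brini's formulation.** In [4, §3.3] the theorem is established as three assertions, and each has been obtained above:

- The hierarchy is quasi-trivial at order $\epsilon^2$. This is Lemmas 2–4.
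- In suitable variables, the quasi-Miura transformation is tau-symmetric with potential $\Phi$. This is (13), for the variables $\hat v,\hat w$.
- The function $\Phi$ gives the genus one descendent potential. This is (15).

As an independent check, integrating (10) by parts gives the density
$$\frac{E(2E-1)}{24(1-E)^2}f_{vv}w_x^2-\frac{c^2}{12}f_{vvw}w_x^2-\frac{c^2}{6}f_{vvv}v_xw_x-\frac{c^2f_{vv}+f_{vvw}}{12}\,v_x^2.$$
This agrees term by term with the $\epsilon^2$ part of the $D$-operator in [4, §3.2] at $\lambda^2=-1$.

**Terms of order $\epsilon$.** Allowing such a term in an AL Hamiltonian changes nothing. If its coefficient is $I=\int(\alpha r_x+\beta s_x)\,dx$, then
$$0=\partial_hI=\int(\beta_r-\alpha_s)(A-B)\,r_xs_x\,dx.$$
This forces $\beta_r=\alpha_s$, so $I=0$.

**The lattice flow in descendent times.** Let $J=1+\sum_{k\ge-1}z^{k+2}h_{2,k}$. The string and divisor equations, with $p^2=0$, give $J=e^{zv}\sum_{d\ge0}J_d(z)E^d$ with $J_0=1$. Admissibility gives
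$$d^2J_d=\big((d-1)^2+z^2\big)J_{d-1}.$$
So each $J_d$ is a polynomial, and $J=e^{\pm iv}(1-E)$ at $z=\pm i$. Averaging over the two signs gives
$$h=-1+\sum_{m\ge0}(-1)^mh_{2,2m},$$
a sum that is finite in each monomial in $q,v,w$. By Lemma 3, the flow of $H_{\rm AL}$ itself acts on the solution (6) as $\sum_{m\ge0}(-1)^m\,\partial/\partial t^{2,2m}$.

## References

1. M. J. Ablowitz, J. F. Ladik, *Nonlinear differential-difference equations*, J. Math. Phys. 16 (1975), 598–603.
2. M. Adler, P. van Moerbeke, *Integrals over classical groups, random permutations, Toda and Toeplitz lattices*, Comm. Pure Appl. Math. 54 (2001), 153–205.
3. M. Alim, A. Saha, *On the integrable hierarchy for the resolved conifold*, arXiv:2101.11672.
4. A. Brini, *The local Gromov–Witten theory of $\mathbb{CP}^1$ and integrable hierarchies*, Comm. Math. Phys. 313 (2012), 571–605; arXiv:1002.0582.
5. A. Brini, G. Carlet, S. Romano, P. Rossi, *Rational reductions of the 2D-Toda hierarchy and mirror symmetry*, J. Eur. Math. Soc. 19 (2017); arXiv:1401.5725.
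6. R. Dijkgraaf, E. Witten, *Mean field theory, topological field theory, and multi-matrix models*, Nucl. Phys. B 342 (1990), 486–522.
7. B. Dubrovin, Y. Zhang, *Bihamiltonian hierarchies in 2D topological field theory at one-loop approximation*, Comm. Math. Phys. 198 (1998), 311–361.
8. B. Dubrovin, *On universality of critical behaviour in Hamiltonian PDEs*, arXiv:0804.3790.
9. C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000), 173–199.
10. E. Getzler, *Topological recursion relations in genus 2*, in Integrable Systems and Algebraic Geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 73–106.
11. M. Kontsevich, Yu. Manin, *Relations between the correlators of the topological sigma-model coupled to gravity*, Comm. Math. Phys. 196 (1998), 385–398.
12. S. Li, S.-Q. Liu, H. Qu, Y. Zhang, *Tri-Hamiltonian structure of the Ablowitz–Ladik hierarchy*, arXiv:2108.03447.
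13. S.-Q. Liu, Y. Wang, Y. Zhang, *The extended Ablowitz–Ladik hierarchy and a generalized Frobenius manifold*, arXiv:2404.08895.
14. S.-Q. Liu, D. Yang, Y. Zhang, C. Zhou, *On equivariant Gromov–Witten invariants of resolved conifold with diagonal and anti-diagonal actions*, Lett. Math. Phys. 112 (2022); arXiv:2203.16812.
15. K. Takasaki, *Modified melting crystal model and Ablowitz–Ladik hierarchy*, J. Phys. A 46 (2013); arXiv:1302.6129.
16. D. Xiong, J. Yu, J. Zhou, *All-genus equivalence between $\mathbb P^1$ and resolved conifold with diagonal and anti-diagonal actions via topological recursion*, arXiv:2611.35709.
17. D. Yang, *Hamiltonian perturbations at the second order approximation*, arXiv:2002.00823.
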